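\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\def\F{{\mathbb F}}\def\E{{\mathbb E}}
\def\bfa{{\mathbf a}}\def\bfs{{\mathbf s}}\def\bfu{{\mathbf u}}\def\bfy{{\mathbf y}}
\def\bfA{{\mathbf A}}\def\bfB{{\mathbf B}}\def\bfphi{{\boldsymbol\varphi}}
\def\calN{{\mathcal N}}\def\calC{{\mathcal C}}\def\calB{{\mathcal B}}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}
\newcommand{\rc}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Noncommutative $\Lambda(p)$ inequalities]{Noncommutative $\Lambda(p)$ inequalities\\ at the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that for every real number $p>2$ there is a set $E$ of natural numbers, with counting function of order $N^{2/p}$, such that for all square matrices $a_n$ of a common size, and each $\eps>0$, one has
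$$\int_0^1\tr\Bigl|\sum_{\substack{n\in E\\ n\le N}}a_ne(n\theta)\Bigr|^p\,d\theta\ll N^\eps\Bigl(\tr\Bigl(\sum a_n^*a_n\Bigr)^{p/2}+\tr\Bigl(\sum a_na_n^*\Bigr)^{p/2}\Bigr).$$
The exponent $2/p$ is best possible. With matrix coefficients, it had previously been attained only for even integers $p$. We also show that the noncommutative Khintchine inequality in $N$ variables can be realised, with a constant depending on $p$ alone, on a probability space with $N^{p/2+o(1)}$ points. This determines, for all $p>2$, the exponent of the least dimension $M$ for which $\ell_p^M$ contains the operator space $R_p^N\cap C_p^N$ with bounded distortion.\end{abstract}
\maketitle

\section{Introduction} This paper concerns exponential sums with matrix coefficients, and the question of how dense a set of frequencies can be if its $p$-th moments are to behave like those of independent random variables. For scalar coefficients the answer was found by Rudin \cite{Rud} when $p$ is an even integer, and by Bourgain \cite{Bou} for all $p>2$. The matrix version of the problem was introduced by Harcharras \cite{Har}, who obtained the analogue of Rudin's theorem. Our object is to reach the critical density for the remaining exponents. We begin with the notation needed to say this precisely.

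When $f$ is a function on a probability space whose values are square matrices, write $|f|=(f^*f)^{1/2}$ and $\|f\|_p=(\E\tr|f|^p)^{1/p}$. When $\bfa=(a_x)$ is a finite family of matrices of the same size, put
$$\rc{\bfa}_p=\max\Bigl\{\Bigl\|\Bigl(\sum_xa_x^*a_x\Bigr)^{1/2}\Bigr\|_p,\Bigl\|\Bigl(\sum_xa_xa_x^*\Bigr)^{1/2}\Bigr\|_p\Bigr\}.$$
Given a finite orthonormal system $\bfphi=(\varphi_x)$ of scalar functions, and $p>2$, denote by $K_p(\bfphi)$ the least number such that
\begin{equation}\label{1.1}
\Bigl\|\sum_xa_x\varphi_x\Bigr\|_p\le K_p(\bfphi)\rc{\bfa}_p
\end{equation}
for matrices $a_x$ of every size. By orthonormality and convexity, the left hand side is always at least $\rc{\bfa}_p$. The noncommutative Khintchine inequality of Lust-Piquard \cite{LP} asserts that $K_p(\bfphi)\ll_p1$ when the $\varphi_x$ are independent random signs. When $\bfphi$ consists of the characters $e(n\theta)=e^{2\pi in\theta}$ with $n\in E$, we write $K_p(E)$ for $K_p(\bfphi)$, and we do likewise for characters of finite groups. A set of integers is a $\Lambda(p)_{\rm cb}$ set when $K_p$ is bounded on its finite subsets.

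\begin{theorem}\label{t1} Let $p>2$ be a real number. Then there is a set $E\subset\mathbb N$ such that, for all $N\ge1$ and each $\eps>0$, one has
$$\operatorname{card}(E\cap[1,N])\asymp N^{2/p}\quad\text{and}\quad K_p(E\cap[1,N])\ll_{p,\eps}N^\eps.$$
\end{theorem}

By taking all coefficients equal to $1$ and integrating over $|\theta|\le1/(8N)$, one finds that $K_p(E)\gg|E|^{1/2}N^{-1/p}$ whenever $E\subseteq[1,N]$. The exponent $2/p$ therefore cannot be increased.

For even integers $p$, Harcharras \cite{Har} established this conclusion without the factor $N^\eps$. Her method, like that of the later paper \cite{BH}, expands the $p$-th power and counts additive relations. For other values of $p$, the best exponent of which we are aware is $1/\lceil p/2\rceil$, obtained by rounding $p$ up to an even integer. Thus, for $2<p<4$, the sets available had about $N^{1/2}$ elements, however close $p$ might be to $2$. The proofs of Bourgain's theorem (see \cite{Bou, BIK, Tal}) select a set at random and then control all coefficient vectors simultaneously, and they do not accommodate coefficients of unbounded dimension. Nor does the scalar inequality imply the matrix one (see \cite{Har, NR}). Scalar estimates with a loss of $N^\eps$ are also supplied, at special exponents, by decoupling \cite{BD}.

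We do not remove the factor $N^\eps$ from Theorem \ref{t1}. In particular, we do not decide whether for every $p>2$ there is a $\Lambda(p)_{\rm cb}$ set which fails to be a $\Lambda(p_1)$ set for all $p_1>p$.

A first consequence concerns the Schatten classes. The corresponding loss-free estimates for even $p$ belong to the theory of complete $\sigma(p)$ sets \cite{Har, HNO}.

\begin{corollary}\label{c2} Let $p>2$ and $N\ge2$. Then there is a set $I\subseteq\{1,\ldots,N\}^2$ with $|I|\gg N^{1+2/p}$ such that every block matrix $X=(x_{uv})$ supported on $I$ satisfies
$$\tr|X|^p\ll_{p,\eps}N^\eps\Bigl(\sum_u\tr\Bigl(\sum_vx_{uv}x_{uv}^*\Bigr)^{p/2}+\sum_v\tr\Bigl(\sum_ux_{uv}^*x_{uv}\Bigr)^{p/2}\Bigr).$$
\end{corollary}

If the functions $\varphi_x$ are not required to be characters, then the loss in the constant can be eliminated.

\begin{theorem}\label{t3} For each $p>2$ there is a number $C_p$ with the following property. Whenever $\eps>0$ and $N$ is large in terms of $p$ and $\eps$, there is a set $\Omega$ with $|\Omega|\le N^{p/2+\eps}$, and a system $\bfphi$ of $N$ unimodular functions on $\Omega$, orthonormal for the uniform measure, such that $K_p(\bfphi)\le C_p$.
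\end{theorem}

The norms $\rc{\cdot}_p$ describe the operator space $R_p^N\cap C_p^N$ (see \cite{Pis}). Theorem \ref{t3} therefore embeds this space in $\ell_p^M$, with complete distortion $O_p(1)$ and with $M=N^{p/2+o(1)}$. Any such embedding requires $M\gg N^{p/2}$, because this is the order of the least dimension in which $\ell_2^N$ embeds as a Banach space \cite{BDGJN, FLM}. The exponent in the operator space problem is consequently equal to $p/2$ for every $p>2$. The counting method gives the exponent $\lceil p/2\rceil$.

Both theorems derive from an explicit construction over finite fields.

\begin{theorem}\label{t4} Let $r>1$ be rational, and suppose that $2<p\le2r$ and $0<\delta<1$. Then there is an integer $n\ge1/\delta$ such that, for every large prime $q$, there is a set $E\subseteq\F_q^n$ with
$$|E|\gg q^{n/r}\quad\text{and}\quad K_p(E)\le q^{\delta n}.$$
The implicit constant depends only on $r$ and $\delta$.
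\end{theorem}

Several of our tools come from the theory of randomness extraction. The second moment calculation in \S4 is that of the leftover hash lemma with quantum side information \cite{TSSR}. The use of one seed on several blocks, sampled with rapidly changing lengths, goes back to Nisan and Zuckerman \cite{NZ}, and Lemma \ref{l51} is a version of the entropy splitting of K\"onig and Renner \cite{KR}. Extractors were applied to Euclidean sections by Indyk \cite{Ind}, and were related to completely bounded norms by Berta, Fawzi and Scholz \cite{BFS}. Cheng and Wu \cite{CW} have recently constructed quantum-proof extractors whose seed length is optimal up to a constant factor. In our application such a factor would alter the exponent $2/p$. We need an exact relation between seed length, output length and probability of failure, and this is the content of Lemma \ref{l41}.

The paper is arranged as follows. We sketch the argument in \S2, and collect some matrix inequalities in \S3. The hashing estimate occupies \S4. In \S5 we construct the set $E$ and show how the hypotheses of that estimate may be met. An iteration in \S6 then yields an incidence bound, from which Theorem \ref{t4} is deduced in \S7. We pass to the integers in \S8, and prove Theorem \ref{t3} in \S9.

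Inequalities between Hermitian matrices refer to the positive semidefinite order, and a scalar is identified with that multiple of the identity. We write $1(X>a)$, and so on, for spectral projections, and $\|X\|$ for the operator norm. No implicit constant depends on the size of the matrices.

\section{A sketch of the method} The discussion of this section is informal, and nothing later depends on it. Write $r=d/j$ with $1\le j<d$. The combinatorial counterpart of \eqref{1.1}, at the exponent $p=2r$, is the assertion that when $X$ and $Y$ have $t$ elements each, there are at most about $t^{1+1/r}$ pairs $(\xi,\eta)\in X\times Y$ with $\eta-\xi\in E$.

Suppose that $E$ is covered by $q^j$ affine subspaces of codimension $d$. Each of these matches the cosets of a linear subspace with one another. If $X$ and $Y$ are evenly distributed amongst the cosets, then the problem divides into $q^{j+d}$ problems of size $t/q^d$, and
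$$q^{j+d}(t/q^d)^{1+j/d}=t^{1+j/d}.$$
The desired exponent thus reproduces itself, much as in the divide and conquer arguments of incidence geometry \cite{CEGSW}. We give $E$ many such coverings, and use them one at a time until either the sets, or the relevant part of $E$, have become small.

Even distribution cannot hold for every subspace. What is needed is that cosets overloaded by a factor $D$ should carry a proportion at most about $D^{-j/d}$ of the mass. Our subspaces are defined by evaluating $d$ polynomials at $d$ points, any $j$ of which are independent. One evaluation overloads by a factor $\lambda$ with probability $O(1/\lambda)$. For sets, one selects the $j$ worst evaluations and multiplies these probabilities, in the manner of Finner's inequality \cite{Fin}.

To obtain \eqref{1.1}, we must replace the indicator functions of $X$ and $Y$ by positive matrices. Overloading is then described by spectral projections which do not commute, and the $j$ worst evaluations cannot be selected after the event. We select them as we proceed instead. If the first evaluation overloads by more than $D^{1/d}$, we condition on its point and continue with $(j-1,d-1)$ in place of $(j,d)$. Otherwise we continue with $(j,d-1)$. Both alternatives lead to the exponent $j/d$.

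\section{Some infrastructure for matrix-valued sums} We first record three facts for later use. If $e_1,\ldots,e_J$ are mutually orthogonal projections with sum $1$, and $X\ge0$, then Cauchy's inequality gives the pinching inequality
\begin{equation}\label{3.1}
X\le J\sum_{i=1}^Je_iXe_i.
\end{equation}
Next, write $\calN(f;\lambda)=\E\tr1(|f|>\lambda)$. The minimax principle shows that
\begin{equation}\label{3.2}
\calN(f+g;\lambda)\le\calN(f;\lambda)+\E\rank g.
\end{equation}
Finally, we need the Rosenthal inequality of Junge and Xu \cite{JX}. When $\kappa\ge2$ and the $X_u$ are independent random matrices of mean zero, this states that
\begin{equation}\label{3.3}
\Bigl\|\sum_uX_u\Bigr\|_\kappa^\kappa\ll_\kappa\sum_u\|X_u\|_\kappa^\kappa+\tr\Bigl(\sum_u\E X_u^*X_u\Bigr)^{\kappa/2}+\tr\Bigl(\sum_u\E X_uX_u^*\Bigr)^{\kappa/2}.
\end{equation}

We say that $\bfa$ is \emph{normalised} when $\sum a_x^*a_x\le1$ and $\sum a_xa_x^*\le1$, and we put $\|\bfa\|_2^2=\sum\tr a_x^*a_x$. If $\bfa$ is normalised and has $N$ entries, and the $\varphi_x$ are unimodular, then $\|\sum a_x\varphi_x\|\le N^{1/2}$ at every point. It suffices to estimate distribution functions for normalised coefficients, as the following form of the Marcinkiewicz argument shows.

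\begin{lemma}\label{l31} Let $\bfphi$ be a finite orthonormal system, and let $p>2$. Suppose that for all normalised $\bfa$ one has
$$\calN\Bigl(\sum_xa_x\varphi_x;2^i\Bigr)\le\omega_i\|\bfa\|_2^2\quad(i=0,1,2,\ldots).$$
Then $K_p(\bfphi)\ll_p1+\sum_{i\ge0}2^i\omega_i^{1/p}$.
\end{lemma}

\begin{proof} By Chebyshev's inequality, the hypothesis holds also for $i<0$, with $\omega_i=4^{-i}$. Let $\bfa$ be arbitrary, and put $g=\sum a_x\epsilon_x$, where the $\epsilon_x$ are independent signs. Write $g=\sum_\nu2^\nu g_\nu$, where
$$g_\nu=2^{-\nu}g\,1(2^{\nu-1}<|g|\le2^\nu),$$
and put $\mu_\nu=\E\rank g_\nu$. The noncommutative Khintchine inequality gives
$$\sum_\nu2^{\nu p}\mu_\nu\ll\|g\|_p^p\ll\rc{\bfa}_p^p.$$

Since $\|g_\nu\|\le1$ everywhere, Bessel's inequality shows that the family $b_{\nu,x}=\E(g_\nu\epsilon_x)$ is normalised, with $\sum_x\tr b_{\nu,x}^*b_{\nu,x}\le\mu_\nu$. Put
$$f_\nu=\sum_xb_{\nu,x}\varphi_x\quad\text{and}\quad F_i=\sum_\nu2^\nu f_\nu1(2^i<|f_\nu|\le2^{i+1}),$$
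so that $\sum a_x\varphi_x=\sum_{i\in\mathbb Z}F_i$. The terms of $F_i$ with $\nu\le\nu_0$ have total norm at most $2^{\nu_0+i+2}$. Hence \eqref{3.2} yields
$$\calN(F_i;2^{\nu_0+i+2})\le\omega_i\sum_{\nu>\nu_0}\mu_\nu.$$
On multiplying by $2^{(\nu_0+i)p}$ and summing over $\nu_0$, we obtain $\|F_i\|_p\ll2^i\omega_i^{1/p}\rc{\bfa}_p$. We now sum over $i$, the terms with $i<0$ contributing $O_p(\rc{\bfa}_p)$.
\end{proof}

\section{Hashing with dependent seeds} A \emph{source} is a finite family $\bfA=(A_u)$ of positive semidefinite matrices of the same size. Its \emph{total} is $A=\sum_uA_u$. In this section we estimate how evenly a source is distributed by polynomial evaluation.

Let $U_1,\ldots,U_d$ be non-empty sets of polynomials over $\F_q$ of degree less than $k$, and let $\bfA$ be indexed by $\bfu\in U_1\times\cdots\times U_d$. We write $A_{u_1\ldots u_l}$ for the sum of $A_\bfu$ over $u_{l+1},\ldots,u_d$. We suppose that $t,\gamma_1,\ldots,\gamma_d$ are real numbers, each at least $1$, with
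\begin{equation}\label{4.1}
\|A\|\le t\quad\text{and}\quad\|A_{u_1\ldots u_l}\|\le\gamma_l\quad(1\le l\le d).
\end{equation}
These conditions persist when every $A_\bfu$ is compressed by the same projection. Put
$$\eta=q\sum_{l=1}^d|U_1|\cdots|U_{l-1}|\gamma_l,$$
and for $\bfs,\bfy\in\F_q^d$ define
$$A(\bfs,\bfy)=\sum_{u_l(s_l)=y_l\ (1\le l\le d)}A_\bfu.$$
Finally, let $\bfs$ be a random element of $\F_q^d$, any $j$ of whose coordinates are independent and uniformly distributed. When $j=0$ this is no restriction. In exponents we interpret $0/0$ as $1$.

\begin{lemma}\label{l41} Suppose that $0\le j\le d$ and $D>0$. Then there are matrices $R(\bfs,\bfy)\ge0$ with
\begin{equation}\label{4.2}
A(\bfs,\bfy)\le C\bigl(Dq^{-d}A+\eta+R(\bfs,\bfy)\bigr)
\end{equation}
and
\begin{equation}\label{4.3}
\E\sum_\bfy\tr R(\bfs,\bfy)\le D^{-j/d}\tr A.
\end{equation}
Here $C=C(d,k,q,t)$ satisfies $1\le C\ll_{d,k}(\log qt)^{4d}$.
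\end{lemma}

\begin{proof} We use induction on $d$. When $d=0$, take $R=A$ if $D<1$, and $R=0$ otherwise. When $d\ge1$ and either $j=0$ or $D\le1$, take $R(\bfs,\bfy)=A(\bfs,\bfy)$. We may therefore suppose that $j\ge1$ and $D>1$. Write $C'$ for the constant associated with $d-1$.

We begin by flattening the spectrum of $A$. Apply \eqref{3.1} to $A(\bfs,\bfy)$ with the $O(\log qt)$ non-zero projections amongst
$$e_0=1(A\le q\gamma_1)\quad\text{and}\quad e_i=1(2^{i-1}q\gamma_1<A\le2^iq\gamma_1)\quad(i\ge1).$$
One has $e_0A(\bfs,\bfy)e_0\le q\gamma_1\le\eta$. The sources $(e_iA_\bfu e_i)$ satisfy \eqref{4.1}, and their totals have sum $A$. At the cost of a factor $O((\log qt)^2)$ in $C$, it therefore suffices to treat the case in which the non-zero eigenvalues of $A$ lie in $[\alpha,2\alpha]$, for some $\alpha\ge q\gamma_1$.

Put
$$X=X(s_1,y_1)=\sum_{u_1(s_1)=y_1}A_{u_1}.$$
Two distinct members of $U_1$ agree at $s_1$ with probability at most $k/q$. Since the trace of a product of two positive matrices is non-negative, it follows that
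\begin{equation}\label{4.4}
\E\sum_{y_1}\tr X^2\le\frac kq\tr A^2+\gamma_1\tr A\le(2k+1)\frac\alpha q\tr A.
\end{equation}
Take $\lambda_0=D^{1/d}$ when $j<d$, and $\lambda_0=1$ when $j=d$. Put $\lambda_i=2^i\lambda_0$, and define projections depending on $s_1$ and $y_1$ by
$$\Pi_0=1(X\le\lambda_0\alpha/q),\qquad\Pi_i=1(\lambda_{i-1}\alpha/q<X\le\lambda_i\alpha/q)\quad(i\ge1).$$
As $X\le A\le2\alpha$, these vanish for $i>2+\log_2q$. The range of $X$ lies in that of $A$, and so
\begin{equation}\label{4.5}
\Pi_iX\Pi_i\le\lambda_iq^{-1}A\quad(i\ge0).
\end{equation}
Moreover, from \eqref{4.4} one has
\begin{equation}\label{4.6}
\E\sum_{y_1}\tr(\Pi_iX\Pi_i)\le(4k+2)\lambda_i^{-1}\tr A\quad(i\ge1).
\end{equation}
We shall show for each $i$ that
\begin{equation}\label{4.7}
\Pi_iA(\bfs,\bfy)\Pi_i\le C'\bigl(Dq^{-d}A+\eta+R_i(\bfs,\bfy)\bigr),
\end{equation}
where $R_i\ge0$ and $\E\sum_\bfy\tr R_i\le(4k+2)D^{-j/d}\tr A$. The lemma then follows from \eqref{3.1}, on taking $R$ to be a suitable multiple of $\sum R_i$, with a further factor $O_k((\log q)^2)$ in $C$.

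Use a prime to indicate deletion of the first coordinate. For each $u_1$, the source $\bfA^{u_1}=(A_{u_1,\bfu'})_{\bfu'}$ has total $A_{u_1}$, and satisfies \eqref{4.1} with the parameters $t,\gamma_2,\ldots,\gamma_d$. The associated number $\eta'$ obeys $|U_1|\eta'\le\eta$. Also,
$$A(\bfs,\bfy)=\sum_{u_1(s_1)=y_1}A^{u_1}(\bfs',\bfy').$$

Consider first $i=0$. We apply the inductive hypothesis to each $\bfA^{u_1}$, using the unconditional law of $\bfs'$, with $j'=\min\{j,d-1\}$ and $D/\lambda_0$ in place of $j$ and $D$. On summing over $u_1$, we obtain
$$A(\bfs,\bfy)\le C'\Bigl(D\lambda_0^{-1}q^{1-d}X+\eta+\sum_{u_1(s_1)=y_1}R^{u_1}(\bfs',\bfy')\Bigr).$$
We compress by $\Pi_0$ and use \eqref{4.5} to reach \eqref{4.7}. Compression does not increase the trace, and hence
$$\E\sum_\bfy\tr R_0\le(D/\lambda_0)^{-j'/(d-1)}\sum_{u_1}\tr A_{u_1}=D^{-j/d}\tr A.$$

When $i\ge1$, we compress first. Fix $s_1$. For each $u_1$, put $y_1=u_1(s_1)$, and apply the inductive hypothesis to the source $\Pi_i\bfA^{u_1}\Pi_i$. We now use the law of $\bfs'$ conditional on $s_1$, with $j-1$ and $D/\lambda_i$ in place of $j$ and $D$. The totals of the sources belonging to a given $y_1$ have sum $\Pi_iX\Pi_i$, and so \eqref{4.5} again gives \eqref{4.7}. Writing $\vartheta=(j-1)/(d-1)$, and averaging over $s_1$ by means of \eqref{4.6}, we find that
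$$\E\sum_\bfy\tr R_i\le(4k+2)D^{-\vartheta}\lambda_i^{\vartheta-1}\tr A.$$
If $j=d$, then $\vartheta=1$ and this is the bound sought. If $j<d$, then the same is true because $\lambda_i\ge D^{1/d}$ and $\vartheta+(1-\vartheta)/d=j/d$. This completes the induction.
\end{proof}

We shall use this estimate in the shape of a bound for a fractional moment.

\begin{lemma}\label{l42} Suppose that $1\le j\le d$ and $\eta\le tq^{-d}$. Then
$$\E\sum_\bfy\tr A(\bfs,\bfy)^{1+j/d}\ll_{d,k}(\log qt)^{8d+1}q^{-j}t^{j/d}\tr A.$$
\end{lemma}

\begin{proof} Put $\vartheta=j/d$ and $v_0=2Ctq^{-d}$, and write
$$T(v)=\E\sum_\bfy\tr(A(\bfs,\bfy)-v)_+.$$
One has $T(v)\le\tr A$ for $v\ge0$, and $T(v)=0$ for $v\ge t$. When $v\ge v_0$, Lemma \ref{l41} with $D=v/v_0$ gives $A(\bfs,\bfy)\le v+CR(\bfs,\bfy)$, whence $T(v)\le C(v_0/v)^\vartheta\tr A$. The moment in question is therefore
$$\vartheta(1+\vartheta)\int_0^tT(v)v^{\vartheta-1}\,dv\ll_d Cv_0^\vartheta(\log q)\tr A,$$
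and the conclusion follows.
\end{proof}

\section{The construction, and the conditioning of sources} Write $r=d/j$ with $1\le j<d$, and fix $\rho$ with $0<\rho<1/2$. Choose integers $b_1<\cdots<b_d$ with
\begin{equation}\label{5.1}
b_1\ge4d\rho^{-3}\quad\text{and}\quad\tfrac12\rho b_l\ge b_1+\cdots+b_{l-1}+1\quad(1\le l\le d).
\end{equation}
Put $m=b_d$, and let $\calB$ be the set of all $d$-tuples $(B_1,\ldots,B_d)$ of subsets of $\{1,\ldots,m\}$ with $|B_l|=b_l$. We then set
$$c=4d|\calB|,\quad n=mc,\quad P=n/d,\quad k=n+1,\quad G=\F_q^n.$$
Until the end of \S7, implicit constants may depend on these parameters, but not on the large prime $q$. Since $|\calB|$ divides $P$, we may assign tuples $(B_{\sigma,1},\ldots,B_{\sigma,d})$ to the indices $1\le\sigma\le P$ so that each member of $\calB$ is used equally often.

We organise the coordinates of $x\in G$ in two ways. They are divided into $m$ consecutive \emph{segments} of length $c$, and they are also labelled $x_{\sigma,l}$, with $1\le\sigma\le P$ and $1\le l\le d$. Define
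$$u_{\sigma,l}(x;T)=x_{\sigma,l}+x^{(1)}T+x^{(2)}T^2+\cdots+x^{(b_lc)}T^{b_lc},$$
where $x^{(1)},x^{(2)},\ldots$ are the coordinates of $x$ lying in the segments indexed by $B_{\sigma,l}$. Let $\calC\subset\F_q^d$ be the set of vectors $(g(1),\ldots,g(d))$ with $g\in\F_q[T]$ and $\deg g<j$. Thus $|\calC|=q^j$, and any $j$ coordinates of a random element of $\calC$ are independent and uniform.

To each $s=(\bfs_1,\ldots,\bfs_P)\in\calC^P$ we attach the system of $n$ linear equations
\begin{equation}\label{5.2}
u_{\sigma,l}(x;s_{\sigma,l})=s_{\sigma,l}^k\quad(1\le\sigma\le P,\ 1\le l\le d).
\end{equation}
When this system is non-singular we call $s$ \emph{regular}, and denote the solution by $x(s)$. Our set is
$$E=\{x(s):s\text{ is regular}\}.$$
The determinant of \eqref{5.2} is a polynomial of degree at most $n^2$ on the vector space $\calC^P$, and equals $\pm1$ at $s=0$. At least $(1-n^2/q)q^{jP}$ choices of $s$ are therefore regular. Given $x$, each $s_{\sigma,l}$ in \eqref{5.2} is a root of a monic polynomial of degree $k$. Consequently
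\begin{equation}\label{5.3}
|E|\ge\tfrac12k^{-n}q^{jP}\gg q^{n/r}.
\end{equation}

A source $(A_\xi)_{\xi\in G}$ is a \emph{unit source} when $\|A_\xi\|\le1$ for all $\xi$. In order to secure \eqref{4.1}, we divide such a source into pieces in which each segment has a definite weight. When $B\subseteq\{1,\ldots,m\}$, we write $\xi_B$ for the segments of $\xi$ indexed by $B$, and $w(B)=\sum_{i\in B}w_i$.

\begin{lemma}\label{l51} Let $\bfA$ be a unit source on $G$. Then there are unit sources $\bfA^{(1)},\ldots,\bfA^{(J)}$, with $J\ll(\log q)^m$, whose totals are at most $A$, and for which
$$A_\xi\le J\sum_{\nu=1}^JA^{(\nu)}_\xi\quad(\xi\in G).$$
To each non-zero $\bfA'=\bfA^{(\nu)}$ there correspond numbers $t\in[1,2q^n]$ and $w_1,\ldots,w_m\in[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] One has $\|A'\|\le t$, and if $t>1$, then the non-zero eigenvalues of $A'$ exceed $t/2$.
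\item[(ii)] One has $q^{c(w_1+\cdots+w_m)}\ge2^{-m}t$.
\item[(iii)] For all $B$ and $v$, one has $\sum_{\xi_B=v}A'_\xi\le tq^{-cw(B)}$.
\end{enumerate}
\end{lemma}

\begin{proof} When $\pi$ is a list of $i$ segments, let $A_\pi$ denote the sum of $A_\xi$ over those $\xi$ which begin with $\pi$. We call this a marginal of length $i$. All marginals of a unit source have norm at most $q^n$.

Put $t_m=1$, and perform the following step for $i=m,m-1,\ldots,1$ in turn. Choose one of the $O(\log q)$ intervals $[0,1],(1,2],(2,4],\ldots$ which meet $[0,q^n]$, and call its right endpoint $t_{i-1}$. For each $\pi$ of length $i-1$, let $e_\pi$ be the spectral projection of the current marginal $A_\pi$ for this interval. Replace $A_\xi$ by $e_\pi A_\xi e_\pi$ whenever $\xi$ begins with $\pi$. The sources $\bfA^{(\nu)}$ are the results of all possible sequences of choices, and the asserted domination follows from $m$ applications of \eqref{3.1}. Since $e_\pi A_\pi e_\pi\le A_\pi$, the total does not increase. Property (i) holds with $t=t_0$.

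Immediately after step $i$, a marginal of length $i$ extending $\pi$ satisfies $A_{\pi,v}\le t_ie_\pi$. If $t_{i-1}>1$, then $A_\pi\ge\frac12t_{i-1}e_\pi$, and so $A_{\pi,v}\le(2t_i/t_{i-1})A_\pi$. Also, provided that the source is non-zero, summation over $v$ shows that $t_{i-1}\le2q^ct_i$. Define $w_i\in[0,1]$ by
$$q^{cw_i}=\max\{1,t_{i-1}/(2t_i)\}.$$
Then in all cases
\begin{equation}\label{5.4}
A_{\pi,v}\le q^{-cw_i}A_\pi.
\end{equation}
Subsequent steps compress both sides by the same projection, so \eqref{5.4} holds for the final source. Property (ii) follows by multiplication.

For (iii), let $\Sigma_i$ be the sum of the final marginals of length $i$ which agree with $v$ in the positions $B\cap[1,i]$. Then $\Sigma_i=\Sigma_{i-1}$ when $i\notin B$, whilst \eqref{5.4} gives $\Sigma_i\le q^{-cw_i}\Sigma_{i-1}$ when $i\in B$. Thus $\Sigma_m\le q^{-cw(B)}A'$.
\end{proof}

\begin{lemma}\label{l52} Let $\bfA'$ and $t$ be as in Lemma \ref{l51}, with $t>2^mq^{\rho n}$. For $\bfs\in\calC$ and $\bfy\in\F_q^d$, let $A'_\sigma(\bfs,\bfy)$ be the sum of $A'_\xi$ over those $\xi$ with $u_{\sigma,l}(\xi;s_l)=y_l$ $(1\le l\le d)$. Write
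$$\Psi(X)=\tr(X+X^{1+1/r}).$$
Then for all but at most $\rho P$ indices $\sigma$, one has
\begin{equation}\label{5.5}
\sum_{\bfs\in\calC}\sum_\bfy\Psi(A'_\sigma(\bfs,\bfy))\ll(\log q)^{8d+1}\Psi(A').
\end{equation}
\end{lemma}

\begin{proof} By (ii) we have $w_1+\cdots+w_m\ge\rho m$. When $B$ is a random set of size $b_l$, the sum $w(B)$ therefore has mean at least $\rho b_l$, and its variance is at most $b_l$. Chebyshev's inequality and \eqref{5.1} show that $w(B)<\frac12\rho b_l$ with probability at most $\rho/d$. Hence, with at most $\rho P$ exceptions, the index $\sigma$ satisfies $w(B_{\sigma,l})\ge\frac12\rho b_l$ for every $l$.

Fix such an index. Let $U_l$ be the set of polynomials of degree at most $b_lc$, and push $\bfA'$ forward under the map $\xi\mapsto(u_{\sigma,l}(\xi;T))_{l\le d}$. The $l$-th polynomial determines the segments of $\xi$ indexed by $B_{\sigma,l}$. Thus (iii) and \eqref{5.1} show that \eqref{4.1} holds with
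$$\gamma_l=tq^{-c(b_1+\cdots+b_{l-1}+1)}.$$
Here $\gamma_l\ge1$, because $t>q^{\rho mc}$. Since $|U_l|=q^{b_lc+1}$ and $c\ge4d$, we have
$$\eta=t\sum_{l=1}^dq^{l-c}\le tq^{-d}.$$
On recalling that $|\calC|=q^j$, we deduce from Lemma \ref{l42} that the left hand side of \eqref{5.5} is
$$\ll\bigl(q^j+(\log q)^{8d+1}t^{1/r}\bigr)\tr A'.$$
But $t\ge q^d$, so that $q^j\le t^{1/r}$, and (i) gives $t^{1/r}\tr A'\le2\Psi(A')$.
\end{proof}

\section{The iteration} We are now in a position to prove the incidence bound. When $X\subseteq G$, and $\bfA$ and $\bfB$ are sources on $G$ consisting of matrices of the same size, put
$$I_X(\bfA,\bfB)=\sum_{\xi\in G}\sum_{x\in X}\tr(A_\xi B_{\xi+x}).$$
Every term is non-negative, and the sum increases with $\bfA$ and with $\bfB$.

\begin{lemma}\label{l61} There is a number $\Gamma$, with $1\le\Gamma\ll q^{3\rho n}$, such that all unit sources satisfy
$$I_E(\bfA,\bfB)\le\Gamma(\Psi(A)+\Psi(B)).$$
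\end{lemma}

\begin{proof} A \emph{section of order $i$} is a set obtained by prescribing $\bfs_\sigma$ for all but $i$ of the indices $\sigma$, and collecting the points $x(s)$ for which $s$ is regular and takes the prescribed values. The remaining $i$ indices are called free. Let $\Gamma_i$ be the least number such that
$$I_X(\bfA,\bfB)\le\Gamma_i(\Psi(A)+\Psi(B))$$
for all sections $X$ of order $i$ and all unit sources. Since $I_X(\bfA,\bfB)\le|X|\tr A$, we have $\Gamma_i\le q^{ji}$. In particular,
\begin{equation}\label{6.1}
\Gamma_i\le q^{2\rho n}\quad(i\le2\rho P).
\end{equation}

Suppose that $i>2\rho P$, and let $X$ be a section of order $i$. Apply Lemma \ref{l51} to both sources. We obtain
$$I_X(\bfA,\bfB)\ll(\log q)^{4m}\max I_X(\bfA',\bfB'),$$
the maximum being over the resulting pieces. These satisfy $\Psi(A')\le\Psi(A)$ and $\Psi(B')\le\Psi(B)$. If the number $t$ attached to either piece is at most $2^mq^{\rho n}$, then
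$$I_X(\bfA',\bfB')\le\tr(A'B')\ll q^{\rho n}(\tr A'+\tr B').$$

Otherwise, since $i>2\rho P$, there is a free index $\sigma$ for which \eqref{5.5} holds for both pieces. The section $X$ is the union of the sections $X_\bfs$ of order $i-1$ obtained by prescribing $\bfs_\sigma=\bfs\in\calC$. By \eqref{5.2}, the linear map
$$h_\bfs(\xi)=(u_{\sigma,l}(\xi;s_l))_{l\le d}$$
takes the constant value $\mathbf v=(s_1^k,\ldots,s_d^k)$ on $X_\bfs$. In the sum $I_{X_\bfs}(\bfA',\bfB')$, therefore, the restriction of $\bfA'$ to $h_\bfs^{-1}(\bfy)$ interacts only with the restriction of $\bfB'$ to $h_\bfs^{-1}(\bfy+\mathbf v)$. These restrictions, extended by zero, are unit sources. Hence
\begin{align*}
I_X(\bfA',\bfB')&\le\Gamma_{i-1}\sum_{\bfs\in\calC}\sum_\bfy\bigl(\Psi(A'_\sigma(\bfs,\bfy))+\Psi(B'_\sigma(\bfs,\bfy))\bigr)\\
&\ll(\log q)^{8d+1}\Gamma_{i-1}(\Psi(A')+\Psi(B')).
\end{align*}
We conclude that $\Gamma_i\ll(\log q)^{O(1)}(q^{\rho n}+\Gamma_{i-1})$. This relation is applied at most $P$ times, and $P$ is independent of $q$. In view of \eqref{6.1}, it follows that $\Gamma_P\ll q^{3\rho n}$. Since $E$ is the section of order $P$, we may take $\Gamma=\max\{1,\Gamma_P\}$.
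\end{proof}

\section{The proof of Theorem \ref{t4}} It remains to convert Lemma \ref{l61} into information about exponential sums. Write $\chi_x(z)=e(x\cdot z/q)$, and let $\E$ denote the average over $z\in G$. Let $\bfa$ be normalised, put $f=\sum_{x\in E}a_x\chi_x$, and let $\lambda\ge1$. With $f=v|f|$ the polar decomposition, define
$$\phi=v\,1(|f|>\lambda),\qquad\widehat\phi(x)=\E\,\phi\overline{\chi_x},\qquad M=\calN(f;\lambda).$$
The values of $\phi$ are partial isometries, and
\begin{equation}\label{7.1}
\lambda M\le\E\tr(\phi^*f)=\sum_{x\in E}\tr(\widehat\phi(x)^*a_x).
\end{equation}
The matrices $S=\E\,\phi\phi^*$ and $S'=\E\,\phi^*\phi$ both have trace $M$.

\begin{lemma}\label{l71} Let $\beta>0$, and put $e=1(S\le\beta)$ and $e'=1(S'\le\beta)$. Then
$$\sum_{x\in E}\|e\widehat\phi(x)e'\|_2^2\le4\Gamma\beta^{1-1/r}M.$$
\end{lemma}

\begin{proof} When $\beta>1$ this follows from Parseval's identity, so suppose that $\beta\le1$. Let $\mathcal H$ be the space on which the matrices act, and define maps from $\mathcal H$ to $L^2(G;\mathcal H)$ by
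$$V_\xi h=\chi_\xi\,\phi e'h\quad\text{and}\quad W_\xi h=\chi_\xi\,\phi\phi^*eh.$$
One has
$$V_\xi^*V_\xi=e'S'e'\le\beta,\quad W_\xi^*W_\xi=eSe\le\beta,\quad W_{\xi+x}^*V_\xi=e\widehat\phi(x)e'.$$
Thus $A_\xi=\beta^{-1}V_\xi V_\xi^*$ and $B_\xi=\beta^{-1}W_\xi W_\xi^*$ define unit sources, with
$$I_E(\bfA,\bfB)=\beta^{-2}|G|\sum_{x\in E}\|e\widehat\phi(x)e'\|_2^2.$$
The characters form an orthonormal basis, so $\sum V_\xi V_\xi^*$ is the operator of multiplication by $\phi e'\phi^*$. Hence $\|A\|\le\beta^{-1}$. Since also $\tr A\le\beta^{-1}|G|M$, we have $\Psi(A)\le2\beta^{-1-1/r}|G|M$. The same holds for $B$, and the result follows from Lemma \ref{l61}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t4}] Let $\beta_i=2^i\beta_0$, with $\beta_0>0$ to be chosen, and let $e_i$ and $e_i'$ be the corresponding projections. These equal $1$ for large $i$, and so every matrix $Y$ satisfies
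$$Y=e_0Ye_0'+\sum_{i\ge1}\bigl((e_i-e_{i-1})Ye_i'+e_{i-1}Y(e_i'-e_{i-1}')\bigr).$$
Since $\bfa$ is normalised, one has
$$\sum_x\|(e_i-e_{i-1})a_x\|_2^2\le\tr(1-e_{i-1})\le M/\beta_{i-1},$$
and the same bound holds for $\sum_x\|a_x(e_i'-e_{i-1}')\|_2^2$. We decompose $\widehat\phi(x)$ in \eqref{7.1} in this way, and apply Cauchy's inequality and Lemma \ref{l71} to each term. The resulting series in $i$ is geometric, and we obtain
$$\lambda M\le(4\Gamma\beta_0^{1-1/r}M)^{1/2}\|\bfa\|_2+C_r\Gamma^{1/2}\beta_0^{-1/(2r)}M,$$
where $C_r$ depends only on $r$. With $\beta_0=(2C_r)^{2r}\Gamma^r\lambda^{-2r}$, the last term is $\frac12\lambda M$. It follows that
$$\calN(f;\lambda)\ll\Gamma^r\lambda^{-2r}\|\bfa\|_2^2.$$
The left hand side vanishes for $\lambda\ge q^{n/2}$. When $2<p\le2r$, Lemma \ref{l31} therefore gives
$$K_p(E)\ll_p\Gamma^{r/p}\log q\ll q^{3\rho rn/2}\log q.$$
We take $\rho=\delta/(2r)$. Then $K_p(E)\le q^{\delta n}$ for large $q$, and $n\ge b_1\ge1/\delta$. The size of $E$ was estimated in \eqref{5.3}.
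\end{proof}

\section{The passage to the integers} Since the dimension in Theorem \ref{t4} does not depend on $q$, a crude transference is enough for our purposes.

\begin{proof}[The proof of Theorem \ref{t1}] Let $k_p(N)$ be the least value of $K_p$ amongst the subsets of $\{0,\ldots,N-1\}$ having $\lceil N^{2/p}\rceil$ elements. Fix $\eps$ with $0<\eps<1$. We first show that $k_p(N)\ll N^{2\eps}$, and for this we may suppose that $N$ is large. Choose a rational $r\ge p/2$ so close to $p/2$ that
\begin{equation}\label{8.1}
\eps+(1-\eps)/r>2/p.
\end{equation}
Apply Theorem \ref{t4} with $\delta=\eps$, choosing the prime $q$ so that $N^{1-\eps}\ll(2q)^n\le N^{1-\eps}$. Regard the resulting set as a subset $E_0$ of $\{0,\ldots,q-1\}^n$.

Put $F(\boldsymbol\theta)=\sum_{x\in E_0}a_xe(x\cdot\boldsymbol\theta)$. Multiplying the coefficients by unimodular scalars does not alter $\rc{\bfa}_p$. By averaging over the points $\boldsymbol\theta+z/q$, and then over $\boldsymbol\theta$, we therefore find that $\|F\|_p\le q^{\eps n}\rc{\bfa}_p$ on $[0,1)^n$. Let $\Phi_h$ be the Fej\'er kernel with Fourier coefficients $(1-|\nu|/h)_+$. Convolution with $2\Phi_{2q}-\Phi_q$ in each variable leaves $F$ unchanged. This kernel is bounded in modulus by $3W$, where $W=(2\Phi_{2q}+\Phi_q)/3$ is non-negative, has mean $1$, and has degree less than $2q$. Convexity gives
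$$\tr|F(\boldsymbol\theta)|^p\le3^{np}\int_{[0,1)^n}\tr|F(\boldsymbol\theta')|^p\prod_{i=1}^nW(\theta_i-\theta_i')\,d\boldsymbol\theta'.$$
Put $\theta_i=(2q)^{i-1}\theta$, and integrate over $\theta$. The product of kernels has integral $1$, since $\sum\nu_i(2q)^{i-1}=0$ has only the trivial solution with $|\nu_i|<2q$. Thus the set
$$E_1=\Bigl\{\sum_{i=1}^nx_i(2q)^{i-1}:x\in E_0\Bigr\}\subseteq[0,(2q)^n)$$
has $K_p(E_1)\ll N^\eps$ and $|E_1|\gg N^{(1-\eps)/r}$.

The quantity $K_p$ is invariant under translation, monotone under inclusion, and subadditive over disjoint unions. The interval $[0,N)$ contains $\lfloor N^\eps\rfloor$ disjoint translates of $E_1$, and by \eqref{8.1} their union has more than $N^{2/p}$ elements. Hence $k_p(N)\ll N^{2\eps}$.

For each $i\ge0$, now place in $[2^i,2^{i+1})$ a translate of a set attaining $k_p(2^i)$, and let $E$ be the union of these sets. This set does not depend on $\eps$, and has counting function of order $N^{2/p}$. Moreover,
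$$K_p(E\cap[1,N])\le\sum_{2^i\le N}k_p(2^i)\ll N^{2\eps}$$
for each $\eps>0$, as required.
\end{proof}

\begin{proof}[The proof of Corollary \ref{c2}] Take $I$ to be the set of pairs $(u,v)$ with $u-v\in E$. Then $|I|\ge\frac12N|E\cap[1,N/2]|$. Let $a_n$ be the part of $X$ lying on the diagonal $u-v=n$. The matrix $\sum a_ne(n\theta)$ is conjugate to $X$ by a diagonal unitary. Also, the matrices $\sum a_na_n^*$ and $\sum a_n^*a_n$ are block diagonal, with blocks $\sum_vx_{uv}x_{uv}^*$ and $\sum_ux_{uv}^*x_{uv}$ respectively. The corollary now follows from Theorem \ref{t1}.
\end{proof}

\section{Small probability spaces} We finish by removing the loss in the constant. The frequencies are hashed into classes so light that the loss is harmless within each class, and the classes are then made nearly independent by means of signs and translations. Little additional randomness is needed for this. Implicit constants in the moment estimates of this section depend only on $p$.

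\begin{proof}[The proof of Theorem \ref{t3}] Let $\delta$ be small, let $r\in[p/2,p/2+\delta]$ be rational, and let $E\subseteq G=\F_q^n$ be supplied by Theorem \ref{t4}. Put $L=q^{\delta n}$, so that $K_p(E)\le L$ and $L\ge q$. Let $\kappa\ge4$ be the least even integer exceeding $p$, and write
$$\vartheta=\min\{1,p/2-1\}\quad\text{and}\quad\gamma=L^{-(p+1)/(2\vartheta)}.$$
Let $H$ be the least power of $q$ with $H\ge n\gamma^{-\kappa-4}$, and $Q$ the least power of $q$ with $Q\ge nH^{\kappa/4}$.

We use four independent random objects. The first is a uniform point $z\in G$. The second is the map $h(x)=\sum_ix_i\zeta^{i-1}$, with $\zeta$ uniform in $\F_H$. Distinct points of $G$ have the same image with probability at most $n/H\le\gamma^{\kappa+4}$. The third is a family $(\epsilon_u)_{u\in\F_H}$ of $\kappa$-wise independent signs. The fourth is a family $(w_u)_{u\in\F_H}$ of $\kappa$-wise independent copies of
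$$w=\bigl(\operatorname{Tr}_{\F_Q/\F_q}(\alpha\beta^{i-1})\bigr)_{1\le i\le n},$$
where $(\alpha,\beta)$ is uniform in $\F_Q^2$. This is a small bias distribution of the type constructed in \cite{AGHP}. Averaging first over $\alpha$, one sees that
\begin{equation}\label{9.1}
|\E\chi_x(w)|\le n/Q\le H^{-\kappa/4}\quad(x\ne0).
\end{equation}
The last two families are obtained from the values of random polynomials of degree less than $\kappa$, over a binary field of size between $H$ and $2H$, and over $\F_{Q^2}$, respectively. For large $q$, everything is therefore defined on a uniform probability space $\Omega$ with
\begin{equation}\label{9.2}
|\Omega|\le q^nH(2H)^\kappa Q^{2\kappa}\le q^nL^{O_p(1)}.
\end{equation}
Our functions are
$$\varphi_x=\epsilon_{h(x)}\chi_x(z+w_{h(x)})\quad(x\in E).$$
They are unimodular, and averaging over $z$ shows that they are orthonormal.

Let $\bfa$ be normalised, and put $f=\sum a_x\varphi_x$. Write $e_x=1(|a_x|>\gamma)$, and define $a_x'=a_x(1-e_x)$ and $a_x''=a_xe_x$. Then $a_x^*a_x=a_x'^*a_x'+a_x''^*a_x''$, and similarly for $a_xa_x^*$. Put
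$$f_u'=\sum_{h(x)=u}a_x'\chi_x\quad\text{and}\quad f_u''=\sum_{h(x)=u}a_x''\chi_x.$$
Norms of these functions are taken over $G$, with $h$ fixed.

We consider the small coefficients first. The matrices $m_u=\sum_{h(x)=u}a_x'^*a_x'$ have sum at most $1$, and $\|a_x'\|\le\gamma$. The calculation leading to \eqref{4.4} gives $\E\sum_u\tr m_u^2\le2\gamma^2\|\bfa\|_2^2$. Using H\"older's inequality when $p<4$, we deduce that
$$\E\sum_u\tr m_u^{p/2}\le(2\gamma^2)^\vartheta\|\bfa\|_2^2.$$
The same argument applies to the adjoints. Since $K_p(E)\le L$, it follows that
\begin{equation}\label{9.3}
\E\sum_u\|f_u'\|_p^p\le4L^p\gamma^{2\vartheta}\|\bfa\|_2^2=4L^{-1}\|\bfa\|_2^2.
\end{equation}

As for the large coefficients, the matrix $f_u''(z)$ is the product of the row $(a_x\chi_x(z))_{h(x)=u}$, which is a contraction, and the column $(e_x)_{h(x)=u}$. Since $e_x\le\gamma^{-2}a_x^*a_x$, we have
$$|f_u''(z)|^2\le\sum_{h(x)=u}e_x\le\gamma^{-2}.$$
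The middle matrix has the same non-zero eigenvalues as the block matrix $(e_xe_y)_{h(x)=h(y)=u}$, whose diagonal part is a projection. The number $N_u$ of its eigenvalues exceeding $2$ is therefore at most the squared Hilbert--Schmidt norm of the off-diagonal part. Thus
$$\E\sum_uN_u\le\gamma^{\kappa+4}\sum_{x\ne y}\tr(e_xe_y)\le\gamma^\kappa\|\bfa\|_2^2.$$
But $\tr|f_u''|^\kappa\le2^{\kappa/2}\tr|f_u''|^2+\gamma^{-\kappa}N_u$, and so
\begin{equation}\label{9.4}
\E\sum_u\|f_u''\|_\kappa^\kappa\ll\|\bfa\|_2^2.
\end{equation}

Now fix $\lambda\ge1$, and put
$$g_u=f_u''+f_u'1(|f_u'|\le\lambda)\quad\text{and}\quad g=\sum_u\epsilon_ug_u(z+w_u).$$
From \eqref{9.3} and \eqref{9.4}, we have
\begin{equation}\label{9.5}
\E\rank(f-g)\ll L^{-1}\lambda^{-p}\|\bfa\|_2^2
\end{equation}
and
\begin{equation}\label{9.6}
\E\sum_u\|g_u\|_\kappa^\kappa\ll(1+L^{-1}\lambda^{\kappa-p})\|\bfa\|_2^2.
\end{equation}
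Condition on $h$ and $z$. Since $\kappa$ is even, the moment $\E\tr|g|^\kappa$ is the same as it would be were the summands fully independent, and so \eqref{3.3} applies. After averaging over $z$, the first term on its right hand side becomes $\sum_u\|g_u\|_\kappa^\kappa$. The second becomes $\|\mathcal TS\|_{\kappa/2}^{\kappa/2}$, where
$$S=\sum_ug_u^*g_u\quad\text{and}\quad\mathcal TS(z)=\E_wS(z+w).$$
The mean $S_0$ of $S$ over $G$ is at most $2\sum a_x^*a_x$, whence $\tr S_0^{\kappa/2}\ll\|\bfa\|_2^2$. By \eqref{9.1}, the map $S\mapsto\mathcal TS-S_0$ has norm at most $H^{-\kappa/4}$ on matrix-valued $L^2$. Its norm on $L^\infty$ is at most $2$. Interpolation gives
$$\|\mathcal TS-S_0\|_{\kappa/2}\le2H^{-1}\|S\|_{\kappa/2}\le2H^{-1}\sum_u\|g_u\|_\kappa^2\le2\Bigl(\sum_u\|g_u\|_\kappa^\kappa\Bigr)^{2/\kappa}.$$
The third term in \eqref{3.3} is handled in the same way. On averaging over $h$, we conclude that $\|g\|_\kappa^\kappa$ satisfies the bound \eqref{9.6}. Together with \eqref{3.2} and \eqref{9.5}, this shows that
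$$\calN(f;\lambda)\ll(\lambda^{-\kappa}+L^{-1}\lambda^{-p})\|\bfa\|_2^2.$$
The left hand side vanishes for $\lambda\ge q^{n/2}$. Hence Lemma \ref{l31} yields
$$K_p(\bfphi)\ll_p1+L^{-1/p}n\log q,$$
and the right hand side is at most $2$ once $q$ is large.

Finally, given a large integer $N$, Bertrand's postulate provides a prime $q$ for which $|E|\ge N$ and $q^n\ll_{r,\delta}N^r$. We retain $N$ of the functions $\varphi_x$. By \eqref{9.2}, we have $|\Omega|\le N^{p/2+O_p(\delta)}$ for large $N$, and the proof is completed by taking $\delta$ small in terms of $p$ and $\eps$.
\end{proof}

\end{document}
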